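\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Chaos, hyperbolicity and sinks near degenerate singular cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a cycle of a three-dimensional flow formed by a saddle equilibrium $E$ with real eigenvalues, a saddle periodic solution $P$, a connection from $E$ to $P$ and a quadratic tangency from $P$ to $E$. Lohse and Rodrigues found sufficient conditions for horseshoes near this cycle, under non-resonance and eigenvalue assumptions. We remove these assumptions and give a necessary and sufficient condition: the cycle is either isolated or accumulated by horseshoes, according to an explicit criterion. One doubly degenerate case is excluded, and we show that the dichotomy is false there. We then study the set of \emph{all} trajectories near the cycle. In one of the three chaotic configurations it is always hyperbolic away from the cycle, and is described by a full shift on countably many symbols. In the other two, along any family in which the saddle index varies with nonzero speed, it is hyperbolic in the same sense outside a parameter set of Hausdorff dimension zero. Nevertheless, for a residual set of parameters it contains infinitely many periodic solutions with non-real multipliers. These are sinks or sources according to an explicit inequality between the eigenvalues.
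\end{abstract}

\maketitle

{\small\noindent\emph{MSC 2020:} 34C37, 37C29, 37D05, 37G25}

\section{Introduction}

\subsection{The object of study}
Suppose that an equilibrium $E$ and a periodic solution $P$ of a three-dimensional flow are saddles with two-dimensional stable manifolds. If a branch of $W^u(E)$ lies in $W^s(P)$ and $W^u(P)$ is quadratically tangent to $W^s(E)$, they form a degenerate singular cycle $\Gamma$, also known as an \emph{$EP1t$-cycle} \cite{Ch}. We ask which trajectories stay near $\Gamma$ for all time, and whether they are hyperbolic.

Lohse and Rodrigues \cite{LR} divide these cycles into five cases by the signs of three coefficients of the transition maps. Let $\mu,-\lambda_1,-\lambda_2$ be the eigenvalues at $E$, let $\delta_i=\lambda_i/\mu$, let $\delta_P$ be the saddle index of $P$, and let $\delta=\delta_1\delta_P$. Their main result \cite[Theorem 6.4]{LR} concerns an open and dense set of $C^\infty$ vector fields with $\lambda_1<\mu$ and with non-resonant multipliers at $P$. It says that $\Gamma$ is isolated in Cases 1 and 2, and that there is a horseshoe in Case 3 if $\delta_P\delta_2>1$, in Case 4 if $\delta<1$, and in Case 5 if $\delta>1$. They also obtain a sequence of hyperbolic subsets accumulating on $\Gamma$, with computer assistance \cite[Theorem 6.5]{LR}.

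\subsection{The results}
We work with $C^5$ vector fields, allow all resonances and do not assume $\lambda_1<\mu$.

Theorem \ref{main} decides when there is chaos. Case 3 is always chaotic. In Cases 4 and 5 the cycle is isolated when the inequality on $\delta$ is reversed, and for $\delta=1$ the answer is given by the sign of a further constant $c$. This leaves only $\delta=1$, $c=0$. Proposition \ref{example} shows that such a cycle may be isolated, chaotic or neither.

Theorem \ref{coding} describes every trajectory near $\Gamma$. It gives hyperbolicity and an exact coding by a countable Markov shift in three situations: always in Case 3, under a Diophantine condition in Case 4, and under a rationality condition in Case 5.

Theorem \ref{families} treats families of cycles in Cases 4 and 5. Hyperbolicity holds outside a set of parameters of Hausdorff dimension zero, and fails on a residual set. For residual parameters there are infinitely many sinks if $\delta+\delta_2>1$ and infinitely many sources if $\delta+\delta_2<1$. In particular, \cite[Theorem 6.5]{LR} does not extend to all compact invariant sets that avoid the cycle.

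\subsection{State of art}
Singular cycles with a transverse connection from $P$ to $E$ were studied by Bam\'on \emph{et al.}\ \cite{BLMP}. Morales and Pac\'ifico \cite{MP} proved prevalence of hyperbolicity in unfoldings of isolated, contracting $EP1t$-cycles. Champneys \emph{et al.}\ \cite{Ch} and Knobloch and Rie\ss\ \cite{KR} described homoclinic solutions in the unfolding. Rademacher \cite{Ra} reduced the existence of trajectories near general networks, including $EP1t$-cycles, to algebraic equations, with no non-resonance condition. Our equation \eqref{eq} is of the same kind. His results do not address hyperbolicity or stability. We know of no later improvement of \cite[Theorem 6.4]{LR}.

Our model is the theory of tangencies for surface diffeomorphisms. Coding by passage times, with linear inequalities between consecutive times, is due to Gavrilov and Shilnikov \cite{GaS}. Gonchenko and Shilnikov \cite{GoS} found that hyperbolicity and the existence of infinitely many sinks depend on the arithmetic of the moduli. For heteroclinic cycles of diffeomorphisms see \cite{Go,GTS}. Our constants $\delta$ and $c$ are the counterparts of those moduli. We solve the orbit equation by a contraction in sequence space, as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. The exclusion of parameters in Section \ref{sec-fam} is in the spirit of Palis and Takens \cite{PT}. Here, however, infinitely many critical points must be controlled at once, and the set they must avoid is not known in advance to be hyperbolic.

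\subsection{Framework of the paper}
Section \ref{sec-set} lists the hypotheses, and Section \ref{sec-loc} computes the return map without linearizing. Section \ref{sec-it} studies the equation satisfied by trajectories near $\Gamma$. The classification is in Section \ref{sec-org}, and families are treated in Section \ref{sec-fam}. Section \ref{sec-end} discusses negative multipliers and what remains open.

\section{The setting}\label{sec-set}

Let $f$ be a $C^5$ vector field on a three-dimensional manifold. We assume:
\begin{enumerate}
\item[\textbf{(H1)}] $E$ is an equilibrium with eigenvalues $-\lambda_2<-\lambda_1<0<\mu$.
\item[\textbf{(H2)}] $P$ is a periodic solution with multipliers $0<\lambda<1<\gamma$.
\item[\textbf{(H3)}] $W^u(P)$ and $W^s(E)$ are quadratically tangent along a trajectory $[P\to E]$.
\item[\textbf{(H4)}] A branch $[E\to P]$ of $W^u(E)$ lies in $W^s(P)$.
\item[\textbf{(H5)}] $[P\to E]$ is not in the strong stable manifold of $E$, and the center-unstable manifold of $E$ is transverse to $W^s(P)$ along $[E\to P]$.
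\end{enumerate}
Condition (H5) is also assumed in \cite{LR}, where it is built into the form of the transition maps. Let $\Gamma$ be the union of $E$, $P$ and the two connections, and put
\[
\delta_i=\frac{\lambda_i}{\mu},\qquad \delta_P=-\frac{\ln\lambda}{\ln\gamma},\qquad \delta=\delta_1\delta_P,\qquad \omega=\gamma^{-1/\delta_1}.
\]
Then $0<\omega<1$ and $\lambda=\omega^\delta$.

\begin{definition}
The cycle is \emph{isolated} if it is the maximal invariant set of one of its neighbourhoods. It is \emph{chaotic} if each of its neighbourhoods contains a hyperbolic set on which the return map to a cross section is conjugate to a full shift on at least two symbols.
\end{definition}

A \emph{family of cycles} is a $C^5$ family $f_t$, with $t$ in a small compact interval $I$, that satisfies (H1)--(H5) for every $t$, the saddles and connections varying continuously. The estimates below are uniform in $t$, and $C^1$ norms include $\partial_t$. A single vector field is regarded as a constant family. The letters $C$ and $\varepsilon$ denote positive constants that may change from line to line.

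\section{Local and Transition Maps}\label{sec-loc}

\subsection{Local map near $E$}
Straighten the local invariant manifolds of $E$, divide the vector field by a positive function and rescale. In coordinates $(v,u)\in\RR^2\times\RR$ we obtain
\[
\dot v=\big(-\operatorname{diag}(\delta_1,\delta_2)+B(v,u)\big)v,\qquad \dot u=u,
\]
where $B$ is a small $C^3$ matrix function and $B(0,0)=0$. We let $[E\to P]$ leave along $u>0$. Let $\Sigma$ be a small cross section of the form $(v,u)=(v_0(Y),Z)$ that meets $[P\to E]$ at $(Y,Z)=(0,0)$. The flow defines a map $\Pi_E$ from $\Sigma\cap\{Z>0\}$ to $\{u=1\}$.

Call a function $\varrho(Y,Z)$ \emph{negligible} if
\[
|\varrho|+|\partial_Y\varrho|+|Z\partial_Z\varrho|+|\partial_t\varrho|\le CZ^{\varepsilon}.
\]
The next expansion is classical \cite{De,SSTC}. We include a proof of the version we use.

\begin{lemma}\label{lemE}
We have $\Pi_E(Y,Z)=Z^{\delta_1}\big(\beta(Y)w_*+\varrho(Y,Z)\big)$, where $\varrho$ is negligible, $\beta w_*$ is $C^1$, $\beta(0)\ne0$, and $w_*\neq0$ is tangent to the center-unstable manifold.
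\end{lemma}

\begin{proof}
Put $T=-\ln Z$, $w(\tau)=e^{\delta_1\tau}v(\tau)$ and $L=\operatorname{diag}(0,\delta_1-\delta_2)$. Then
\[
\dot w=\big(L+B(e^{-\delta_1\tau}w,\,e^{\tau-T})\big)w,\qquad 0\le\tau\le T.
\]
Since $B$ is small, $v$ decays exponentially. So $\int_0^T|B|\,d\tau$ is bounded, and so is $w$ by Gronwall's inequality. The matrix of the variational equation is then $L+O(e^{-\delta_1\tau}+e^{\tau-T})$, and its forward propagators are bounded. Hence the derivatives of $W(Y,T,t):=w(T)$ of order at most two grow at most polynomially in $T$.

On $[0,T/2]$, replacing the second argument of $B$ by $0$ changes $w$ by $O(e^{-T/2})$. The solution of the new equation converges exponentially to a vector $(\beta(Y),0)$, and $\beta$ vanishes only on the strong stable manifold.

On $[T/2,T]$, replacing the first argument of $B$ by $0$ changes $w$ by $O(e^{-\delta_1T/2})$. With $\tau'=\tau-T\le0$, this gives the linear equation $\dot w=(L+B(0,e^{\tau'}))w$. Variation of constants from $-\infty$ yields a solution of the form $(1,0)+O(e^{\tau'})$. Its value $w_*$ at $\tau'=0$ is tangent to the center-unstable manifold. Thus $W=\beta(Y)w_*+O(e^{-\varepsilon T})$.

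Finally, apply the inequality $\|F\|_{C^1}^2\le C\|F\|_{C^0}\|F\|_{C^2}$ to $F=W(Y,T+1,t)-W(Y,T,t)$ on unit intervals of $T$. These differences are exponentially small in $C^1$. Summing them shows that $W-\beta w_*$ is exponentially small in $C^1$ as well.
\end{proof}

\subsection{Local map near $P$}
Let $\Pi_P$ be the Poincar\'e map on a section $\Sigma_P$ through $P$. We use the following result of Gonchenko, Shilnikov and Turaev \cite[Lemmas 6 and 7]{GST}, which needs no non-resonance condition.

There are coordinates $(x,y)$ on $\Sigma_P$, jointly $C^3$ in the point and in $t$, in which $W^s_{\rm loc}(P)=\{y=0\}$ and $W^u_{\rm loc}(P)=\{x=0\}$. In these coordinates, for large $n$, a local orbit segment satisfies $\Pi_P^n(x_0,y_0)=(x_n,y_n)$ if and only if
\begin{equation}\label{locP}
x_n=\lambda^n\big(x_0+\varphi_n(x_0,y_n)\big),\qquad y_0=\gamma^{-n}\big(y_n+\psi_n(x_0,y_n)\big),
\end{equation}
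where $\|\varphi_n\|_{C^1}+\|\psi_n\|_{C^1}\le Ce^{-\varepsilon n}$.

After scaling the axes, $[E\to P]$ passes through $(1,0)$ and $[P\to E]$ through $(0,1)$. A trajectory \emph{makes $n$ turns} if it goes from near $(1,0)$ to near $(0,1)$ in $n$ iterates of $\Pi_P$.

\subsection{Transition maps}
The flow along $[E\to P]$ gives a local diffeomorphism $\Psi_{EP}$ from $\{u=1\}$ to $\Sigma_P$. By Lemma \ref{lemE},
\begin{equation}\label{EP}
\Psi_{EP}\circ\Pi_E(Y,Z)=\big(1+Z^{\delta_1}U(Y,Z),\ Z^{\delta_1}V(Y,Z)\big),
\end{equation}
where $U,V$ differ by negligible functions from $C^1$ functions $U_0(Y),V_0(Y)$.

The flow along $[P\to E]$ gives a local diffeomorphism $\Psi_{PE}:(x,y)\mapsto(Y,Z)$ that sends $(0,1)$ to $(0,0)$. At that point $\partial_yZ=0$ by (H3), so $\partial_yY\ne0$ and $\partial_xZ\ne0$. We may therefore write $\Psi_{PE}$ as
\begin{equation}\label{PE}
y=\hat y(x,Y),\qquad Z=\kappa(Y)+x\,h(x,Y),
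\end{equation}
with $\partial_Y\hat y\neq0$ and $\kappa(0)=\kappa'(0)=0$. Here $\hat y$ and $h$ are $C^1$, and $\kappa''$ is Lipschitz in $t$. By (H3) and (H5), the numbers
\[
a=V_0(0),\qquad k=\tfrac12\kappa''(0),\qquad b=h(0,0)
\]
are nonzero. They correspond to $a_{21}$, $k$ and $b_{22}$ in \cite{LR}. When $a,b>0$ we also put
\[
c=-\frac{\ln(ab^{\delta_1})}{\ln\gamma}.
\]

Fix a small $r>0$. For $|Y|\le r$ we have $\kappa'(Y)/(2kY)\in[\frac12,2]$. So if $Y$ and $Y'$ have the same sign,
\begin{equation}\label{kappa}
|\kappa(Y)-\kappa(Y')|\ge\tfrac12|k|\,(|Y|+|Y'|)\,|Y-Y'|.
\end{equation}
Let $R$ denote the first return map to $\Sigma$.

\begin{lemma}\label{cross}
Let $a>0$. For large $n$ there are $C^1$ functions $G_n,H_n$ on $[-r,r]^2$ such that $R(Y,Z)=(Y',Z')$ with $n$ turns if and only if
\[
Z=\omega^nG_n(Y,Y'),\qquad Z'=\kappa(Y')+\lambda^nH_n(Y,Y').
\]
They converge in $C^1$ to
\[
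G(Y,Y')=\big(\hat y(0,Y')/V_0(Y)\big)^{1/\delta_1},\qquad H(Y')=h(0,Y'),
\]
and $|G_n-G|+|H_n-H|\le C\sigma_0^n$ for some $\sigma_0<1$.
\end{lemma}

\begin{proof}
Write $Z=\omega^nQ^{1/\delta_1}$ and $x_n=\lambda^nX$. By \eqref{locP}--\eqref{PE}, a passage with $n$ turns is a solution of
\[
Q\,V(Y,Z)=y_n+\psi_n(x_0,y_n),\qquad X=x_0+\varphi_n(x_0,y_n),
\]
where $x_0=1+\gamma^{-n}Q\,U(Y,Z)$ and $y_n=\hat y(\lambda^nX,Y')$. For such a passage $(Q,X)$ is near $(1/a,1)$. In that region the system is exponentially $C^1$-close to the system $QV_0(Y)=\hat y(0,Y')$, $X=1$, which is linear and nondegenerate in $(Q,X)$. It therefore has a unique solution, which converges exponentially in $C^0$ and, by implicit differentiation, converges in $C^1$. Take $G_n=Q^{1/\delta_1}$ and $H_n=Xh(\lambda^nX,Y')$.
\end{proof}

Note that $\partial_{Y'}G\ne0$. Put $g=G(0,0)=a^{-1/\delta_1}$, so that $g/b=\omega^{-c}$ when $b>0$. Define $\phi$ by
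\[
G(0,Y')=g\,\omega^{-\phi(Y')}.
\]
Then $\phi(0)=0$ and $\phi'(0)\ne0$. We enlarge $\sigma_0$ so that $\sigma_0\ge\max(\lambda,\omega)^{1/4}$, and fix $\sigma<1$ with $\sigma\ge\max(\sigma_0,\sigma_0^{\delta})$.

\section{Dynamics along an itinerary}\label{sec-it}

\subsection{The orbit equation}
Let $\mathcal U$ be a neighbourhood of $\Gamma$ made of small neighbourhoods of the saddles and thin tubes around the connections. A trajectory that stays in $\mathcal U$ and is not in $\Gamma$ crosses $\Sigma$ at consecutive points $(Y_j,Z_j)$, with $Z_j\ge0$ and $j$ in an interval $J\subset\ZZ$. Let $n_j$ be the number of turns between crossings $j-1$ and $j$.

If $j$ is the last element of $J$, the trajectory lies in $W^s(E)$ and $Z_j=0$. We then put $n_{j+1}=\infty$. If $j$ is the first element, the trajectory lies in $W^u(P)$, because the only branch of $W^u(E)$ in $\mathcal U$ is $[E\to P]$. Then $Z_j=\kappa(Y_j)$ and we put $n_j=\infty$. The equalities $n_j=n_{j+1}=\infty$ would force $(Y_j,Z_j)=(0,0)$, which lies in $\Gamma$.

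Let $s_j$ be the sign of $Y_j$, with $s_j=+$ if $Y_j=0$. The \emph{itinerary} of the trajectory is the sequence
\[
\dots,\ n_j,\ s_j,\ n_{j+1},\ s_{j+1},\ \dots
\]
More generally, an itinerary is any such alternating sequence that has $\infty$ exactly at its ends, if there are any, and contains at least one finite $n_j$. Let $\Lambda_N$ be the union of $\Gamma$ and all trajectories in $\mathcal U$ with every $n_j\ge N$. From now on $N$ is large, and constants do not depend on $N$.

Assume $a>0$ for the rest of this section. By Lemma \ref{cross}, the trajectories of $\Lambda_N\setminus\Gamma$ correspond to the solutions of
\begin{equation}\label{eq}
\kappa(Y_j)=F_j:=\omega^{n_{j+1}}G_{n_{j+1}}(Y_j,Y_{j+1})-\lambda^{n_j}H_{n_j}(Y_{j-1},Y_j),\qquad j\in J,
\end{equation}
where a term with exponent $\infty$ is omitted. Put
\[
S_j=\omega^{n_{j+1}}+\lambda^{n_j},\qquad D_j=g\,\omega^{n_{j+1}}-b\lambda^{n_j}.
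\]
The function $F_j$ and its derivatives in $Y_{j-1},Y_j,Y_{j+1}$ are $O(S_j)$. Choose $C_0$ so that $|\kappa(Y)|\le\sup|F_j|$ implies $|Y|\le C_0S_j^{1/2}$. Every solution then lies in the box
\[
\mathcal B=\{(Y_j)_{j\in J}:\ |Y_j|\le C_0S_j^{1/2}\ \text{for all } j\}.
\]
It follows that each neighbourhood of $\Gamma$ contains some $\Lambda_N$. Conversely, each $\Lambda_N$ contains all trajectories that stay in a small enough neighbourhood of $\Gamma$. So it suffices to study the sets $\Lambda_N$.

When $b>0$ we write
\[
e_j=\delta n_j+c-n_{j+1}\in[-\infty,+\infty].
\]

\begin{lemma}\label{est}
The following estimates hold on $\mathcal B$.
\begin{enumerate}
\item $|F_j-D_j|+S_j^{5/4}\le C\sigma^NS_j$.
\item If $b<0$, then $D_j\ge S_j/C$. If $b>0$, then $D_j$ has the sign of $e_j$, and $|D_j|\ge\min(1,|e_j|)\,S_j/C$.
\item If $b>0$ and $|e_j|\le1$, then $S_j\le C\lambda^{n_j}$, $S_j^{1/4}\le C\sigma^{n_j}$ and
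\[
F_j=b\lambda^{n_j}\big(\omega^{-e_j-\phi(Y_{j+1})}-1+O(\sigma^{n_j})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal B$ every $Y_i$ is $O(\sigma^N)$, so (1) follows from Lemma \ref{cross}. Item (2) is clear for $b<0$, and also when one exponent is infinite. Otherwise it follows from $g\omega^{n_{j+1}}=b\lambda^{n_j}\omega^{-e_j}$.

In (3) we have $n_{j+1}=\delta n_j+O(1)$. So $S_j\le C\lambda^{n_j}$, and $S_j^{1/4}$, $Y_j$, $\sigma_0^{n_j}$, $\sigma_0^{n_{j+1}}$ are all $O(\sigma^{n_j})$. Up to $O(\sigma^{n_j})$, we may thus replace $G_{n_{j+1}}(Y_j,Y_{j+1})$ by $G(0,Y_{j+1})$ and $H_{n_j}(Y_{j-1},Y_j)$ by $b$.
\end{proof}

\subsection{Regular trajectories}
An index $j$ of a trajectory is \emph{regular} if $|Y_j|\ge S_j^{2/3}$, and \emph{critical} otherwise. A trajectory is \emph{regular} if all its indices are.

\begin{lemma}\label{exist}
Suppose that, for a given itinerary, $\sgn(k)F_j\ge S_j^{5/4}$ on $\mathcal B$ for all $j$. Then exactly one trajectory has this itinerary, and it is regular.
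\end{lemma}

\begin{proof}
Let $\kappa_\pm^{-1}$ be the two inverse branches of $\kappa$. They satisfy $|(\kappa_\pm^{-1})'(F)|\le C|F|^{-1/2}$. The map $(Y_j)\mapsto(\kappa_{s_j}^{-1}(F_j))$ sends $\mathcal B$ into itself. In the supremum norm its Lipschitz constant is at most $C\sup_jS_j^{1-5/8}<1$. Its unique fixed point is the required solution of \eqref{eq}, and it satisfies $|Y_j|\ge S_j^{5/8}/C\ge S_j^{2/3}$.
\end{proof}

Differentiating \eqref{eq} along a trajectory gives
\begin{equation}\label{var}
p_j\xi_{j-1}+d_j\xi_j+q_j\xi_{j+1}=0,\qquad |p_j|+|q_j|+|d_j-\kappa'(Y_j)|\le CS_j,
\end{equation}
where $\xi_j$ is the variation of $Y_j$. Suppose that $n_j$ and $n_{j+1}$ are finite. Since $\partial_{Y'}G_n\ne0$, we have $q_j\ne0$, and $(Y_{j-1},Y_j)$ are local coordinates at crossing $j-1$. In these coordinates the derivative of $R$ is
\begin{equation}\label{DR}
M_j=\begin{pmatrix}0&1\\-p_j/q_j&-d_j/q_j\end{pmatrix}.
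\end{equation}
Since $R$ is a local diffeomorphism, $p_j\ne0$ too.

\begin{lemma}\label{hyp}
Let $K\subset\Lambda_N\setminus\Gamma$ be a union of regular trajectories.
\begin{enumerate}
\item Distinct trajectories of $K$ have distinct itineraries. On the points of $K\cap\Sigma$ with $J=\ZZ$, the itinerary map is a topological conjugacy between $R$ and the shift on its image.
\item Every compact invariant subset of $K$ is a hyperbolic set of saddle type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider two regular trajectories with the same $n_j,s_j,n_{j+1}$, and let $\Delta_i=|Y_i-Y_i'|$. By \eqref{kappa} and \eqref{eq},
\[
S_j^{2/3}\Delta_j\le CS_j(\Delta_{j-1}+\Delta_j+\Delta_{j+1}).
\]
Hence $\Delta_j\le\frac14(\Delta_{j-1}+\Delta_{j+1})$, where terms with index outside $J$ are omitted. If the itineraries coincide, this gives $\sup\Delta_j=0$. If they agree for $|j|\le\ell$, it gives $\Delta_0+\Delta_1\le C2^{-\ell}$, and $(Y_0,Y_1,n_1)$ determines the point. The itinerary map is continuous because each $n_j$ and $s_j$ is locally constant.

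(2) Regularity and \eqref{var} give $|d_j|\ge S_j^{2/3}/C\ge3(|p_j|+|q_j|)$. So $|\xi_j|\ge|\xi_{j-1}|$ implies $|\xi_{j+1}|\ge3|\xi_j|$, and $|\xi_j|\ge|\xi_{j+1}|$ implies $|\xi_{j-1}|\ge3|\xi_j|$. These are strictly invariant cone fields for $DR$ and $DR^{-1}$, expanded by a factor $3$ in the maximum norm. A compact invariant subset of $K$ is bounded away from $E$ and $P$. Its itineraries are therefore bi-infinite and bounded, and its return times are bounded. The cone criterion \cite[Corollary 6.4.8]{KH} applies.
\end{proof}

\begin{proposition}\label{adm}
There is a constant $C_1$ such that the following holds for itineraries with all $n_j\ge N$.
\begin{enumerate}
\item Let $b<0$. If $k<0$, no itinerary occurs. If $k>0$, each itinerary occurs for exactly one trajectory, which is regular.
\item Let $b>0$. An itinerary that occurs satisfies $\sgn(k)e_j\ge-C_1\sigma^N$ for all $j$. An itinerary with $\sgn(k)e_j\ge C_1\sigma^N$ for all $j$ occurs for exactly one trajectory, which is regular.
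\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{est}(1) and (2). In the two existence statements they give the hypothesis of Lemma \ref{exist}. If $b,k<0$, or if $b>0$ and $\sgn(k)e_j<-C_1\sigma^N$, they give $kF_j<0$ on $\mathcal B$. This contradicts \eqref{eq}, because $k\kappa\ge0$.
\end{proof}

\section{Dynamics for the organizing center}\label{sec-org}

\subsection{The organizing center}
We number the cases as in \cite{LR}.

\begin{theorem}\label{main}
Let $f$ be a $C^5$ vector field satisfying {\rm(H1)--(H5)}. In Cases 4 and 5 assume that $(\delta,c)\ne(1,0)$. Then $\Gamma$ is either chaotic or isolated, as follows.
\begin{center}
\upshape
\begin{tabular}{ccccll}
Case & $a$ & $k$ & $b$ & Chaotic & Isolated\\ \hline
1 & $-$ & any & any & never & always\\
2 & $+$ & $-$ & $-$ & never & always\\
3 & $+$ & $+$ & $-$ & always & never\\
4 & $+$ & $-$ & $+$ & $\delta<1$, or $\delta=1$ and $c<0$ & $\delta>1$, or $\delta=1$ and $c>0$\\
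5 & $+$ & $+$ & $+$ & $\delta>1$, or $\delta=1$ and $c>0$ & $\delta<1$, or $\delta=1$ and $c<0$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
\textbf{Case 1.} By \eqref{EP}, a point with $Z>0$ reaches $\Sigma_P$ with $y<0$ and leaves $\mathcal U$. So every crossing of a trajectory in $\mathcal U$ is its last, and hence also its first. This crossing is $(0,0)$.

\textbf{Case 2.} Proposition \ref{adm}(1) gives $\Lambda_N=\Gamma$.

\textbf{Case 3.} By Proposition \ref{adm}(1), all bi-infinite itineraries with $n_j\equiv n$ and arbitrary signs occur for regular trajectories, if $n$ is large. By Lemma \ref{hyp} these form a compact hyperbolic subset of $\Lambda_n$ on which $R$ is conjugate to the full shift on two symbols.

\textbf{Cases 4 and 5.} Put $e(n)=\sgn(k)\big((\delta-1)n+c\big)$. For large $n$, $e(n)$ is positive and bounded away from zero in the column ``Chaotic''. It is negative and bounded away from zero in the column ``Isolated''.

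In the first situation, Proposition \ref{adm}(2) realizes all itineraries with $n_j\equiv n$, and we conclude as in Case 3.

In the second, take a trajectory in $\Lambda_N\setminus\Gamma$ and use the necessary condition in Proposition \ref{adm}(2). In Case 4 it excludes $e_j=+\infty$, so $J$ has no first element, and it gives $n_j<n_{j+1}$ for all $j$. In Case 5 it excludes $e_j=-\infty$, so $J$ has no last element, and it gives $n_{j+1}<n_j$. Either way we obtain an infinite decreasing sequence of positive integers, which is impossible.
\end{proof}

\subsection{Hyperbolicity}
We now turn from horseshoes to the whole set $\Lambda_N$.

\begin{definition}
The cycle is \emph{tame} if both conclusions of Lemma \ref{hyp} hold for $K=\Lambda_N\setminus\Gamma$ and all large $N$.
\end{definition}

Near a tame cycle, every trajectory is determined by its itinerary, and every compact invariant set disjoint from $\Gamma$ is hyperbolic of saddle type. Write $\|\cdot\|$ for the distance to the nearest integer.

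\begin{theorem}\label{coding}
In each of the following situations $\Gamma$ is tame. Moreover, for large $N$, the trajectories of $\Lambda_N\setminus\Gamma$ correspond bijectively to the itineraries, taken up to shift, that have all $n_j\ge N$ and satisfy the stated rule. The signs $s_j$ are arbitrary.
\begin{enumerate}
\item Case 3. There is no rule.
\item Case 4, if $\|\delta n+c\|^{1/n}\to1$ as $n\to\infty$. The rule is $n_{j+1}>\delta n_j+c$.
\item Case 5, if $\delta$ is rational and $c\notin\ZZ+\delta\ZZ$. The rule is $n_{j+1}<\delta n_j+c$.
\end{enumerate}
\end{theorem}

The itineraries that begin with $\infty$ describe $W^u(P)\cap\Lambda_N$, and those that end with $\infty$ describe $W^s(E)\cap\Lambda_N$. The latter occur in Cases 3 and 4, which are the cases with cusp horseshoes in \cite{LR}.

\begin{proof}
Item (1) follows from Proposition \ref{adm}(1) and Lemma \ref{hyp}. In (3) the numbers $|e_j|$ are bounded away from zero, so Proposition \ref{adm}(2) decides every itinerary, and Lemma \ref{hyp} applies again.

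For (2), Proposition \ref{adm}(2) lets us restrict to itineraries with $e_j\le1$ for all $j$. Then $S_j\le C\lambda^{n_j}$, so $|Y_j|\le C\lambda^{n_j/2}$ on $\mathcal B$ for all $j$. Suppose that $|e_j|\le1$. Then $\phi(Y_{j+1})=O(\lambda^{n_{j+1}/2})=O(\sigma^{n_j})$, and Lemma \ref{est}(3) becomes
\[
F_j=b\lambda^{n_j}\big(\omega^{-e_j}-1+O(\sigma^{n_j})\big).
\]
By hypothesis, $|e_j|\ge\|\delta n_j+c\|\ge\sigma^{n_j/2}$ when $N$ is large. So $F_j$ has the sign of $e_j$ throughout $\mathcal B$, and
\[
|F_j|\ge\sigma^{n_j/2}S_j/C\ge S_j^{5/4}.
\]
If $|e_j|>1$, then $F_j$ again has the sign of $e_j$ and $|F_j|\ge S_j^{5/4}$, by Lemma \ref{est}(1) and (2).

If all $e_j$ are negative, Lemma \ref{exist} gives a unique trajectory, which is regular. Otherwise \eqref{eq} has no solution. Lemma \ref{hyp} completes the proof.
\end{proof}

\begin{remark}\label{irr}
The rule in (3) fails for every large $N$ when $\delta>1$ is irrational. Choose $n,m$ so that $\delta n+c-m$ is positive and both it and $\sigma^n$ are much smaller than $\omega^{N/2}$. The sequence $\infty,n,m,N,N,\dots$ obeys the rule. In a trajectory with these numbers of turns, the crossing between $m$ and $N$ has $|Y|\ge\omega^{N/2}/C$. For one choice of its sign, $\phi(Y)\le-\omega^{N/2}/C$. Lemma \ref{est}(3) then gives $F_j<0$ at the preceding crossing, which is impossible since $k>0$.
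\end{remark}

\subsection{The excluded case}

\begin{proposition}\label{example}
In each of Cases 4 and 5 there are three $C^\infty$ vector fields with $(\delta,c)=(1,0)$, and with the same eigenvalues and the same $a,k,b$, whose cycles are respectively:
\begin{enumerate}
\item isolated;
\item chaotic;
\item accumulated by sinks, but not chaotic.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $E$ take the linear flow with $\delta_1=\frac12$, $\delta_2=1$ and $v_0(Y)=(1,Y)$. Near $P$ take the suspension of $(x,y)\mapsto(x/4,2y)$. Join them by two flow boxes with
\[
\Psi_{EP}(v)=(1+v_2,\,v_1),\qquad \Psi_{PE}(x,y)=\big(y-1,\ x+k(y-1)^2+kAx^2\big),
\]
where $k=\pm2$ and $A\in\RR$. Then $a=b=\delta=1$ and $c=0$.

Here $e_j=n_j-n_{j+1}$, so Proposition \ref{adm}(2) shows that $(n_j)$ is monotone and eventually constant in one time direction. Thus a recurrent trajectory outside $\Gamma$ has constant $n_j$. Also, if $\Lambda_N\ne\Gamma$, passing to a limit set gives a trajectory with constant $n_j$.

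For $n_j\equiv n$ and $\epsilon=4^{-n}$, equation \eqref{eq} reads
\[
kY_j^2+x+kAx^2=\epsilon(1+Y_{j+1})^2,\qquad x=\epsilon+\epsilon^2Y_{j-1}(1+Y_j)^2.
\]
So $M=\sup|Y_j|$ satisfies $M^2\le C\epsilon M+C\epsilon^2$, and $M\le C\epsilon$. With $Y_j=\sgn(k)\,\epsilon\,\zeta_j$, the $\zeta_j$ are bounded and
\[
\zeta_{j+1}=\zeta_j^2+A+O(\epsilon),
\]
where the remainder is a function of $(\zeta_{j-1},\zeta_j)$ that is $O(\epsilon)$ in $C^1$.

For $A=1$ we have $\zeta_{j+1}\ge\zeta_j+\frac12$, so there is no bounded solution. This gives (1).

For $A=-10$ the equations $\zeta_j=\pm(10+\zeta_{j+1}+O(\epsilon))^{1/2}$ define a contraction of $[-4,4]^{\ZZ}$ for each choice of signs. The solutions have $|\zeta_j|>2$, and the proof of Lemma \ref{hyp} shows that they form a hyperbolic horseshoe. This gives (2).

For $A=0$ there is a sink near $\zeta=0$ and a saddle near $\zeta=1$. Every bounded solution has $-C\epsilon\le\zeta_j\le1+C\epsilon$. If some $\zeta_j<1-C\epsilon$, the solution converges to the sink. Otherwise it stays near the saddle, and so equals it. Hence these two fixed points are the only recurrent solutions for each $n$. This gives (3).
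\end{proof}

\section{The transition to non-hyperbolic dynamics}\label{sec-fam}

We now vary the vector field while keeping the cycle.

\begin{theorem}\label{families}
Let $(f_t)_{t\in I}$ be a family of cycles with $\delta'(t)\ne0$, either in Case 4 with $\delta<1$ or in Case 5 with $\delta>1$.
\begin{enumerate}
\item The cycle $\Gamma_t$ is tame for all $t$ outside a set of Hausdorff dimension zero. In Case 4, the description in Theorem \ref{coding}(2) also holds outside such a set.
\item For a residual set of $t$, every neighbourhood of $\Gamma_t$ contains infinitely many periodic solutions with non-real multipliers. Those close enough to $\Gamma_t$ are sinks if $\delta+\delta_2>1$ and sources if $\delta+\delta_2<1$.
\item For every large $N$ there is a dense set of $t$ for which $\Lambda_N(t)$ contains a periodic solution whose return map has the multiplier $1$.
\end{enumerate}
\end{theorem}

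In Case 5 the inequality $\delta+\delta_2>1$ is automatic, so (2) gives infinitely many sinks.

\subsection{Hyperbolic parameters}

\begin{proof}[Proof of Theorem \ref{families}(1)]
\textbf{Case 4.} If the hypothesis of Theorem \ref{coding}(2) fails at $t$, there is a rational $\rho\in(0,1)$ such that $\|\delta(t)n+c(t)\|<\rho^n$ for infinitely many $n$. For large $n$, the derivative of $\delta(t)n+c(t)$ has modulus between $n/C$ and $Cn$. So the inequality holds on at most $Cn$ intervals of length at most $C\rho^n$. Since $\sum_n n\rho^{nd}<\infty$ for every $d>0$, the exceptional set has dimension zero.

\textbf{Case 5.} Let $\mathcal E$ be the set of $t$ such that every $\Lambda_N(t)$ contains a trajectory with a critical index. By Lemma \ref{hyp} it suffices to prove that $\dim_H\mathcal E=0$.

Let $\lambda_+$ and $\omega_+$ be the maxima of $\lambda$ and $\omega$ on $I$. After subdividing $I$ we may assume that $\lambda\ge\lambda_+^{9/8}$ and $\omega\ge\omega_+^{9/8}$ on $I$. Put $\theta=\omega_+^{1/10}$. By Proposition \ref{adm}(2), every trajectory of $\Lambda_N\setminus\Gamma$ has $e_j\ge-1$. Thus $J$ has no last element, and for large $N$
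\begin{equation}\label{size}
S_j\le C\omega^{n_{j+1}},\qquad |Y_j|\le\theta^{n_{j+1}}.
\end{equation}

\emph{Step 1: a word for each exceptional parameter.} Fix $N$ and $t\in\mathcal E$, and take a trajectory of $\Lambda_N(t)$ with a critical index. Among its critical indices choose one for which $n_{j+1}$ is smallest. Relabel it as $j=0$, and put $n=n_0$ and $m=n_1$.

Since $|F_0|=|\kappa(Y_0)|\le S_0^{5/4}$, Lemma \ref{est}(1) and (2) give $|e_0|\le1$. In particular $m/C\le n\le Cm$. Lemma \ref{est}(3) then gives
\begin{equation}\label{crit}
|\delta(t)n+c(t)-m+\phi_t(Y_1)|\le C\sigma^n.
\end{equation}

Put $m_0=m_1=m$ and $m_i=m-(n_2+\dots+n_i)$ for $i\ge2$. Let $\ell\ge1$ be the largest index with $m_\ell>0$, so that $n_{\ell+1}\ge m_\ell$. For $1\le i<\ell$ we have $n_{i+1}<m$. By the minimality of $m$, all these indices are regular. We assign to $t$ the word
\[
(n,\ m,\ s_1,n_2,\ \dots,\ s_{\ell-1},n_\ell).
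\]

\emph{Step 2: parameters with the same word are exponentially close.} Let $t$ and $t'$ have the same word, with trajectories $(Y_i)$ and $(Y_i')$. Put $\eta=|t-t'|$ and $\Delta_i=|Y_i-Y_i'|$.

Fix $1\le i<\ell$ and let $\bar S=\lambda_+^{n_i}+\omega_+^{n_{i+1}}$. Then $\bar S^{9/8}/C\le S_i\le\bar S$ on $I$, so regularity gives $|Y_i|\ge\bar S^{3/4}/C$. As a function of $(Y_{i-1},Y_i,Y_{i+1},t)$, $F_i$ has Lipschitz constant at most
\[
C(n_i\lambda_+^{n_i}+n_{i+1}\omega_+^{n_{i+1}})\le C\bar S^{7/8}.
\]
Also $|\kappa_t(Y_i')-\kappa_{t'}(Y_i')|\le C|Y_i'|^2\eta\le C\bar S\eta$. Subtracting the two equations \eqref{eq} and using \eqref{kappa}, we get
\[
\bar S^{3/4}\Delta_i\le C\bar S^{7/8}(\Delta_{i-1}+\Delta_i+\Delta_{i+1}+\eta).
\]
By \eqref{size}, $\bar S^{1/8}\le CS_i^{1/9}\le C\omega_+^{n_{i+1}/9}$. For large $N$ it follows that
\begin{equation}\label{rec}
\Delta_i\le\tfrac14\theta^{n_{i+1}}(\Delta_{i-1}+\Delta_{i+1}+\eta),\qquad 1\le i<\ell.
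\end{equation}

We compare $\Delta_i$ with $u_i=\eta+2\theta^{m_i}$ for $0\le i\le\ell$. By \eqref{size}, $\Delta_0\le u_0$ and $\Delta_\ell\le u_\ell$. For $1\le i<\ell$ we have $m_{i-1}\ge m_i=m_{i+1}+n_{i+1}$, and therefore
\[
\tfrac14\theta^{n_{i+1}}(u_{i-1}+u_{i+1}+\eta)\le\tfrac34u_i.
\]
If $\max_i\Delta_i/u_i$ exceeded $1$, it would be attained at some $1\le i<\ell$, and this would contradict \eqref{rec}. Hence $\Delta_1\le\eta+2\theta^m$.

Now subtract the inequalities \eqref{crit} for $t$ and $t'$. Since $c$ and $\phi$ are Lipschitz,
\[
n|\delta(t)-\delta(t')|\le C(\eta+\theta^m+\sigma^n).
\]
The left side is at least $N\eta/C$. For large $N$ we conclude that $\eta\le C\theta_1^m$, where $\theta_1<1$ does not depend on $N$.

\emph{Step 3: counting words.} Given $d>0$, choose $\alpha>0$ with $e^\alpha\theta_1^d<1$. Take $N$ so large that $2\sum_{p\ge N}e^{-\alpha p}\le\frac12$. Since $n_2+\dots+n_\ell<m$, the number of words with given $n$ and $m$ is at most
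\[
e^{\alpha m}\sum_{\ell\ge1}\Big(2\sum_{p\ge N}e^{-\alpha p}\Big)^{\ell-1}\le2e^{\alpha m}.
\]
For each $m$ there are at most $Cm$ values of $n$. So $\mathcal E$ is covered by sets whose diameters, raised to the power $d$, have sum at most
\[
C\sum_{m\ge N}m\,(e^\alpha\theta_1^d)^m.
\]
This tends to zero as $N\to\infty$. Hence $\mathcal E$ has zero $d$-dimensional Hausdorff measure for every $d>0$.
\end{proof}

\subsection{Sinks and sources}

\begin{lemma}\label{det}
If $a>0$, the product $\mathcal J$ of the multipliers of a periodic solution in $\Lambda_N\setminus\Gamma$ satisfies
\[
\ln|\mathcal J|=|\ln\omega|\,\big(1-\delta-\delta_2+o(1)\big)\sum n_j\qquad\text{as }N\to\infty,
\]
where the sum runs over one period.
\end{lemma}

\begin{proof}
By Liouville's formula, $\ln|\mathcal J|$ is the integral of $\operatorname{div}f$ over one period. Before making $n$ turns, the trajectory crosses $\Sigma$ at a height comparable to $\omega^n$. It then spends time $(1+o(1))\,n|\ln\omega|/\mu$ near $E$, which contributes $n|\ln\omega|(1-\delta_1-\delta_2+o(1))$. The turns contribute $n(\ln(\lambda\gamma)+o(1))=n|\ln\omega|(\delta_1-\delta+o(1))$. The transitions contribute $O(1)$.
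\end{proof}

Thus there are no sinks near $\Gamma$ if $\delta+\delta_2<1$, and no sources if $\delta+\delta_2>1$.

\begin{proof}[Proof of Theorem \ref{families}(2) and (3)]
Fix an interval $I'\subset I$ and $\chi\in\{0,1\}$. For each large $n$, the function $\delta(t)n+c(t)$ is monotone on $I'$ and covers a long interval. So there are an integer $m$ and an interval $[t_-,t_+]\subset I'$ that $e_0=\delta n+c-m$ maps onto $[-1,1]$.

We look for a point of period two of $R$ with $n_0=n$ and $n_1=m$. Here $e_1=\delta m+c-n=(\delta^2-1)n+O(1)$, so $ke_1\to+\infty$ as $n\to\infty$. By \eqref{DR}, the matrix $M=M_1M_0$ satisfies
\[
q_0q_1\operatorname{tr}M=d_0d_1-p_0q_1-p_1q_0,\qquad q_0q_1\det M=p_0p_1.
\]
Consider the three continuous functions of $(t,Y_0,Y_1)$ given by
\begin{gather*}
\Theta_0=\kappa(Y_0)-F_0,\qquad \Theta_1=\kappa(Y_1)-F_1,\\
\Theta_2=d_0d_1-p_0q_1-p_1q_0-\chi(q_0q_1+p_0p_1).
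\end{gather*}
We study them on the topological cube
\[
t_-\le t\le t_+,\qquad |Y_0|\le S_0^{3/4},\qquad A^{-1}\le Y_1S_1^{-1/2}\le A,
\]
where $A$ is a large constant. On this cube $F_j=D_j+o(S_j)$ as $n\to\infty$. Each function changes sign between one pair of opposite faces.
\begin{itemize}
\item On $t=t_\pm$ we have $\Theta_0=-D_0+o(S_0)$ and $|e_0|=1$. By Lemma \ref{est}(2), $\Theta_0$ has opposite signs on these two faces.
\item By the same lemma, $\sgn(k)D_1/S_1\in[1/C,C]$. So for large $A$, $\Theta_1$ has opposite signs on the faces $Y_1=A^{\pm1}S_1^{1/2}$.
\item On $Y_0=\pm S_0^{3/4}$, estimate \eqref{var} gives $\pm d_0d_1\ge S_0^{3/4}S_1^{1/2}/C$ for fixed $A$. The other terms of $\Theta_2$ are $O(S_0S_1)$. So $\Theta_2$ has opposite signs on these two faces.
\end{itemize}
By the Poincar\'e--Miranda theorem the three functions have a common zero. It gives a parameter in $I'$ and a periodic solution in $\Lambda_{\min(n,m)}$ with
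\[
\operatorname{tr}M=\chi(1+\det M).
\]

For $\chi=1$ this says that $1$ is a multiplier, which proves (3).

For $\chi=0$ the trace vanishes. The Jacobian of $R$ in the coordinates $(Y,Z)$ has constant sign, because $\Pi_P$ preserves orientation and the other three maps are diffeomorphisms on connected domains. So $\det M>0$, and the multipliers are not real. Such a periodic solution persists for nearby $t$, with the same numbers of turns and with non-real multipliers. Hence, for each $N$, the set of $t$ for which $\Lambda_N(t)$ contains such a solution has dense interior. The intersection of these sets over $N$ is residual.

Each of these periodic solutions lies in only finitely many $\Lambda_N$, so for $t$ in the intersection every $\Lambda_N(t)$ contains infinitely many of them. Both multipliers of such a solution have modulus $|\mathcal J|^{1/2}$, and Lemma \ref{det} determines its stability.
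\end{proof}

\section{Concluding Remarks}\label{sec-end}

On an orientable manifold, the only alternative to (H2) for a saddle $P$ is that both multipliers are negative. A passage with $n$ turns then requires $a\gamma^n>0$, which fixes the parity of $n$. For such $n$, Lemma \ref{cross} holds with $a,\lambda,\gamma,b$ replaced by $|a|,|\lambda|,|\gamma|,b\sgn a$. The later proofs are unchanged when all finite $n_j$ are given that parity. So Theorems \ref{main}, \ref{coding} and \ref{families} hold in this situation too, with these replacements and with Case 1 deleted.

The exceptions in our statements cannot simply be dropped. Proposition \ref{example} shows this for the dichotomy, and Theorem \ref{families}(2) shows it for hyperbolicity. We have not characterized the exceptional parameters individually. In Case 5 with irrational $\delta$, the set of itineraries is determined only up to the two bounds of Proposition \ref{adm}(2). Remark \ref{irr} shows that the natural Markov rule is wrong there.

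We have not treated the case where $E$ is a saddle-focus, nor the unfolding in which the connections are broken. For the latter, it would be natural to ask whether the prevalence of hyperbolicity proved in \cite{MP} for isolated cycles has a counterpart for chaotic ones.

\end{document}
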